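# Shrinking targets, large intersections and Jacobi fields in quarter-pinched negative curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** On every closed manifold of strictly quarter-pinched negative curvature, we compute the Hausdorff dimension of the set of directions whose geodesics hit exponentially shrinking neighbourhoods of a point or a submanifold. The manifold may have any dimension, and no genericity is required of the metric, the base point or the target. The answer is expressed through the growth of Jacobi fields. We obtain a similar formula for geodesics spiraling around a closed geodesic, and show that all these sets have Falconer's large intersection property.

## 1. Introduction

The theorem of Jarník and Besicovitch gives the Hausdorff dimension of the real numbers that are approximable to a prescribed order. Through the work of Patterson [Pa] and Sullivan [Su], such questions became questions about geodesics. Let $M$ be a closed negatively curved manifold, let $x_0\in M$ and let $\tau>0$. For $v$ in the unit sphere $SM_{x_0}$, let $\gamma_v$ be the geodesic with initial vector $v$. Following Ghosh and Nandi [GN], we consider two sets of directions.

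1. The *shrinking target set* $E_N^\tau$ of a submanifold $N$ consists of the $v$ such that $\operatorname{dist}(\gamma_v(t),N)<e^{-\tau t}$ for arbitrarily large $t$.
2. The *spiral trap set* $F_c^\tau$ of a simple closed geodesic $c$ consists of the $v$ such that $\gamma_v([t,t+\tau t])$ lies in a fixed thin open tube around $c$ for arbitrarily large $t$.

In constant curvature the dimension theory of such sets is developed in [MP, DMPV, GN]. Zero-one laws are due to Maucourant [Mau] and to Hersonsky and Paulin [HP2]. In variable curvature $-a^2\le K\le-1$, the published dimension results for shrinking targets are inequalities. If $h$ is the topological entropy and $k=\dim N$, the dimension with respect to the visual metric lies between
$$\frac{h+\tau k}{1+\tau}\qquad\text{and}\qquad\frac{h+\tau k}{1+\tau/a}.$$
This is proved in [HP1] for points and in [GN] for convex submanifolds. The obstacle to an exact formula is that a small distant ball, seen from $x_0$, looks like an ellipsoid whose shape depends on the geodesic leading to it.

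We give exact formulas for the dimension with respect to the *round* metric of $SM_{x_0}$. Throughout, $M$ is a closed connected smooth manifold of dimension $d+1\ge2$ with
$$-a^2\le K\le-1,\qquad a<2.$$
For a linear map $L$ with singular values $\sigma_1\ge\dots\ge\sigma_d$ and for $0\le s\le d$, put
$$\varphi^s(L)=\sigma_1\cdots\sigma_{\lfloor s\rfloor}\,\sigma_{\lceil s\rceil}^{\,s-\lfloor s\rfloor}.$$
Let $J_v(t)$ be the map $Y'(0)\mapsto Y(t)$ on perpendicular Jacobi fields along $\gamma_v$ with $Y(0)=0$. Define
$$P(s)=\limsup_{t\to\infty}\frac1t\log\int_{SM_{x_0}}\varphi^{d-s}(J_v(t))\,dv .$$
This function does not depend on $x_0$ (see §2). It decreases from $P(0)=h$ to $P(d)=0$, with slopes between $-a$ and $-1$.

**Theorem 1.1.** *Let $N\subset M$ be a compact $C^1$ submanifold of dimension $0\le k\le d-1$. For every $x_0$ and every $\tau>0$, the Hausdorff dimension of $E^\tau_N$ is the unique solution $s$ of*
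$$P(s)=(s-k)\tau .$$

Thus the dimension depends on $N$ only through $k$, and $N$ need not be totally geodesic. In curvature $-1$ we have $P(s)=d-s$, and we recover the value $(d+k\tau)/(1+\tau)$ of [GN].

**Theorem 1.2.** *Let $c$ be a simple closed geodesic with positive Lyapunov exponents $\lambda_1\le\dots\le\lambda_d$, and put*
$$\Lambda_c(s)=\lambda_1+\dots+\lambda_{\lfloor s\rfloor}+(s-\lfloor s\rfloor)\lambda_{\lceil s\rceil}.$$
*For every $x_0$ and every $\tau>0$, the Hausdorff dimension of $F_c^\tau$ is the unique solution $s$ of $P(s)=\tau\Lambda_c(s)$.*

The round and visual metrics are equivalent in curvature $-1$, but not in general. We do not determine the visual dimension of $E_N^\tau$. The visual dimension of $F_c^\tau$ is computed in [GN].

### 1.1. Large intersections

Falconer [F2] introduced classes $\mathcal G^s$ of sets of dimension at least $s$ which are closed under countable intersections. We transfer them to $SM_{x_0}$ by stereographic projection.

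**Theorem 1.3.** *Each set in Theorems 1.1 and 1.2 belongs to $\mathcal G^s$, where $s$ is its dimension. Hence the dimension of any countable intersection of such sets is the infimum of their dimensions.*

### 1.2. Relation to non-conformal dimension theory

The upper bounds follow from Falconer's covering argument [F1]. For the lower bounds one must show that the ellipsoids do not line up. For shrinking targets on self-affine sets this is known for almost every choice of translations [KR, BT]. For individual systems, the dimension of the attractor is known by work of Bárány, Hochman and Rapaport [BHR], Li, Pan, Tong and Xu [LPTX], and Li, Pan and Zhang [LPZ]. Targets require more, because they involve finite orbits at scales where these no longer approximate the attractor.

We therefore prove an inequality for the Hausdorff content of an *arbitrary* set under a typical composition of contractions (Theorem 3.2). Its closest relative is the projection theorem of Cohen, Shmerkin, Wang and Zakharov [CSWZ]. As they note, their non-concentration hypothesis can fail for matrix products in higher dimensions. The underlying principle, that branching in a fast direction forces full branching in slower ones, appears in [Wu, LPTX, LPZ].

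Our proof uses Gaussian smoothing, which also features in the work of Kittle and Kogler [KK]. It relies on derivative identities from information theory (see [PP]) and on an argument modelled on the kinetic formulation of conservation laws [LPT].

To apply the inequality to every metric, we show that the derivatives of the boundary action are either conformal or Zariski dense (Proposition 4.1). Related results are Butler's rigidity theorems [Bu] and the spanning theorem of Bochi and Garibaldi [BG], which assumes stronger bunching.

### Structure of the paper

Section 2 describes the boundary of the universal cover. Section 3 contains the content inequality and a criterion for large intersections. Section 4 finds suitable contractions in $\pi_1(M)$, and Section 5 proves the theorems. We write $A\lesssim B$ for $A\le CB$, and $A\approx B$ for $A\lesssim B\lesssim A$.

## 2. Preliminaries

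### 2.1. Hausdorff content

Let $\mathcal H^s_\infty(E)$ be the infimum of $\sum(\operatorname{diam}E_i)^s$ over all covers of $E$. The image of the unit ball under an invertible linear map $L$ has content $\approx\varphi^s(L)$. Consequently
$$\mathcal H^s_\infty(LE)\lesssim\varphi^s(L)\,\mathcal H^s_\infty(E).\tag{2.1}$$

### 2.2. The boundary and its affine charts

Let $X$ be the universal cover, $\Gamma=\pi_1(M)$, $o$ a lift of $x_0$, and $|g|=\operatorname{dist}(o,go)$. We use three standard facts about the action on $\overline X=X\cup\partial X$:

- It is minimal on $\partial X$.
- The pairs of fixed points of elements of $\Gamma$ are dense in $\partial X\times\partial X$.
- If $|g|$ is large, then $g$ maps the complement of a small neighbourhood of $g^{-1}o$ into a small neighbourhood of $go$.

Since $a<2$, the weak stable bundle of the geodesic flow is $C^{1+\alpha}$ for some $\alpha>0$ [HiP, Ha]. So $\partial X$ is a $C^{1+\alpha}$ sphere, and the endpoint map $SX\to\partial X$ is a $C^{1+\alpha}$ submersion. Each $x\in X$ defines an angle metric $\angle_x$ on $\partial X$, with content $\mathcal H^s_x$ and normalized volume $\operatorname{vol}_x$. By cocompactness, points at bounded distance give uniformly equivalent metrics. For $x\in\overline X$ and $y\in X$, let $\zeta_x(y)$ be the endpoint of the geodesic from $x$ through $y$.

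The backward flow contracts unstable leaves at rates between $1$ and $a<2$. The non-stationary linearization theorem of Sadovskaya and Kalinin–Sadovskaya [Ka, Theorem 2.1] therefore gives smooth diffeomorphisms from the unstable leaves to their tangent spaces. They linearize the flow, vary continuously in the $C^\infty$ topology, and differ by affine maps along each leaf.

Thus for each $\eta\in\partial X$ there is a chart $h_\eta:\partial X\setminus\{\eta\}\to\mathbb R^d$, defined up to affine maps, which we call an *affine chart with pole $\eta$*. The group $\Gamma$ permutes these charts, and $h_\eta\circ\zeta_\eta$ is smooth. Once its value and derivative at a point are fixed, $h_\eta$ depends continuously on $\eta$ in $C^1_{\rm loc}$.

### 2.3. Distortion

Write $J(x,y)$ for the Jacobi map of the segment from $x$ to $y$. If its length is $t\ge1$, the singular values lie between constant multiples of $e^t$ and $e^{at}$.

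**Lemma 2.1.** *Fix $\varepsilon>0$ and let $\operatorname{dist}(x,y)\ge1$. On the set $\{\xi:\angle_y(x,\xi)\ge\varepsilon\}$, the identity map from $\angle_y$ to $\angle_x$ equals $J(x,y)^{-1}$, up to uniformly bi-Lipschitz changes of coordinates. Moreover, $\zeta_x$ maps the unit neighbourhood of $y$ in the sphere centred at $x$ to $(\partial X,\angle_y)$ in a uniformly bi-Lipschitz way.*

*Proof.* Let $\xi=\zeta_x(y)$ and $\eta=\zeta_y(x)$. A tangent vector at $\xi$ is a Jacobi field modulo stable fields. Its $\angle_x$-length is $|Y'|$ at $x$, for the representative $Y$ vanishing at $x$. Subtracting the stable field with the same value at $y$, we see that the derivative at $\xi$ of the identity from $\angle_x$ to $\angle_y$ is $(S+S')J(x,y)$. Here $S$ and $S'$ are the shape operators at $y$ of the sphere centred at $x$ and the horosphere centred at $\xi$. Both are uniformly positive and bounded. Applying this at each point of the sphere near $y$ gives the second assertion.

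Now normalize two affine charts with pole $\eta$ so that their derivatives at $\xi$ are isometries for $\angle_x$ and $\angle_y$ respectively. They differ by an affine map, whose derivative we have just computed. By cocompactness they are uniformly bi-Lipschitz on the given set, because $\angle_x(\eta,\cdot)\ge\angle_y(\eta,\cdot)$. ∎

In particular, the singular values of $J(x,y)$ change by bounded factors when $x$ and $y$ move a bounded distance. Put $\varphi^s(g)=\varphi^s(J(o,go)^{-1})$. Since $\varphi^{d-s}(J)=\varphi^s(J^{-1})\det J$, integration over spheres gives, for any fixed $R>\operatorname{diam}M$,
$$P(s)=\limsup_{t\to\infty}\frac1t\log\sum_{||g|-t|\le R}\varphi^s(g).\tag{2.2}$$

**Lemma 2.2.** *Let $K\subset X$ be compact. Suppose that the geodesics from $o$ to $x\in\overline X$ and to $\eta\in\partial X$ stay at bounded distance up to a large time $t$. Then the unit vector fields on $K$ pointing away from $x$ and from $\eta$ are $O(e^{-t})$-close in $C^2$. If $h_\eta$ belongs to a fixed compact family of affine charts, then*
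$$\|h_\eta\zeta_x-h_\eta\zeta_\eta\|_{C^1(K)}\lesssim e^{-t}.$$

*Proof.* The geodesics from a point of $K$ to $x$ and to $\eta$ are $O(e^{\sigma-t})$-close at time $\sigma\le t-O(1)$. Along them, the first derivative of each field solves the Riccati equation, and the second derivative solves the equation obtained by differentiating it. Towards $K$, both equations contract differences at least at the rate $e^{-2\sigma}$. The differences on $K$ are therefore
$$O\Big(e^{-2t}+\int_0^te^{-2\sigma}e^{\sigma-t}d\sigma\Big)=O(e^{-t}).$$

Let $\Pi$ be the endpoint map followed by $h_\eta$. It is invariant under the flows of $C^1$ vector fields tangent to the weak stable bundle, so $D\Pi$ is Lipschitz along weak stable leaves. Along the weak unstable leaf of $\eta$, the differential $D\Pi$ is determined by its smooth restriction to that leaf and by its $C^1$ kernel. So it is Lipschitz there too. By the local product structure, $|D\Pi(z)-D\Pi(z')|\lesssim\operatorname{dist}(z,z')$ whenever $z'$ lies on this leaf and $z$ is nearby. The second assertion now follows from the first. ∎

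## 3. Hausdorff content and large intersections

### 3.1. Twisted systems

Let $\mathbb B\subset\mathbb R^d$ be a closed ball centred at $0$, and let $\mathcal A$ be a finite set of $C^1$ embeddings $2\mathbb B\to\mathbb B$. For a word $w=g_1\cdots g_l\in\mathcal A^l$ write
$$w_m=g_1\cdots g_m,\qquad w^m=g_{m+1}\cdots g_l,\qquad x_m=w^m(0).$$

**Definition 3.1.** The system $\mathcal A$ is *twisted* if the following conditions hold uniformly over all words.

- **(T1)** The maps $y\mapsto Dw(x)^{-1}(w(y)-w(x))$, for $x\in\mathbb B$, lie in a compact family of $C^1$ embeddings of $2\mathbb B$.
- **(T2)** There are matrices $Q_m=Q_m(w)$ in a fixed compact subset of $GL_d(\mathbb R)$ such that
$$Q_{m-1}Dg_m(x_m)Q_m^{-1}=\operatorname{diag}(\pm e^{-\lambda_{m,i}}),\qquad\lambda_{m,1}\ge1,\quad\lambda_{m,i+1}\ge\lambda_{m,i}+1.$$
- **(T3)** There is an involution of $\mathcal A$ with the following property. If $w'$ is obtained by applying it to the $m$th letter of $w$, then $Q_m(w')Q_m(w)^{-1}$ is upper triangular and unipotent, and all its $(i,i+1)$ entries are bounded away from zero.

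For such systems, (2.1) can usually be reversed.

**Theorem 3.2.** *Let $\mathcal A$ be twisted, let $s\in(0,d)\setminus\mathbb Z$, and let $\varepsilon,K>0$. The following holds for all large $n$. If $l\le n$, if $E\subset\mathbb B$ is compact, and if $E'$ is its closed $e^{-Kn}$-neighbourhood, then at least half of the words $w\in\mathcal A^l$ satisfy*
$$\mathcal H^s_\infty(wE')\ge e^{-\varepsilon n}\,\varphi^s(Dw(0))\,\mathcal H^s_\infty(E).\tag{3.1}$$

### 3.2. Gaussian smoothing

Let $V$ be a bounded random vector in $\mathbb R^d$, let $Z$ be an independent standard Gaussian, and let $e^{-f}$ be the density of $Y=V+Z$. Subscripts on $f$ denote partial derivatives. Inside expectations, functions are evaluated at $Y$. We have
$$\nabla f=\mathbb E[Z\mid Y],\qquad \Sigma:=\operatorname{Cov}(V\mid Y)=I-\nabla^2f .$$
Up to sign, the higher derivatives of $f$ are conditional cumulants of $Z$. By Jensen's inequality, each moment of each derivative of $f$ of positive order is bounded *independently of $V$*. Integration by parts reads $\mathbb E[\partial_i\Phi]=\mathbb E[f_i\Phi]$. Put
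$$\chi_i=\Sigma_{ii}\ge0,\qquad\bar\chi_i=1-\chi_i=f_{ii},$$
$$q(V)=\sum_{i\ne j}\mathbb E\,\Sigma_{ij}^2,\qquad\iota(V)=\sum_{i<j}\mathbb E|\bar\chi_i\chi_j| .$$
One may think of $\chi_i$ as the local dimension of $V$ in the $i$th direction at unit scale. Then $\iota$ is small when the directions are filled in order.

**Lemma 3.3.** *Deform $V$ by $\dot V=GV$, where $G$ is a matrix, and put $\mathsf D_G=\partial_t+\mathbb E[GV\mid Y=y]\cdot\nabla$.*

1. *We have $\frac{d}{dt}\mathbb E\Phi=\mathbb E[\mathsf D_G\Phi]$ and $\mathsf D_Gf=\operatorname{tr}(G\Sigma)$. The operator $\mathsf D_G$ preserves polynomials in the derivatives of $f$ of positive order.*
2. *If $\beta$ is a smooth function of $f$ with $\beta',\beta''$ bounded, then*
$$\mathbb E[\beta\,\mathsf D_G\Sigma]=\mathbb E\big[\beta(I-\Sigma)G\Sigma+(\beta-\beta')\Sigma G^{T}(I-\Sigma)+(\beta'-\beta'')\Sigma G^T\nabla f\,\nabla f^{T}\big].$$
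3. *If $\psi$ is $\kappa$-Lipschitz with $\kappa$ small, replacing $V$ by $V+\psi(V)$ changes $\mathbb E\Sigma$ by $O(\sqrt\kappa)$.*

*Proof.* For any deformation, the density $p=e^{-f}$ satisfies $\partial_tp=-\operatorname{div}(p\,\mathbb E[\dot V\mid Y])$. The divergence of $\mathbb E[\dot V\mid Y]$ is $\operatorname{tr}\operatorname{Cov}(\dot V,V\mid Y)$. This gives the two identities in (1). The rest of (1) follows from
$$\mathsf D_G\partial_j=\partial_j\mathsf D_G-\sum_b(G\Sigma)_{bj}\partial_b .$$
By this relation and the symmetry of third derivatives,
$$\mathsf D_Gf_j=\sum_b(\partial_b-f_b)(G\Sigma)_{bj},\qquad \mathsf D_G\Sigma_{jk}=((I-\Sigma)G\Sigma)_{jk}-\partial_k\mathsf D_Gf_j .$$
Two integrations by parts give
$$-\mathbb E[\beta\,\partial_k\mathsf D_Gf_j]=\sum_b\mathbb E\big[(G\Sigma)_{bj}\,\partial_b((\beta-\beta')f_k)\big],$$
which proves (2).

For (3), consider the entropy $\mathbb Ef$, whose derivative is $\mathbb E\operatorname{tr}\operatorname{Cov}(\dot V,V\mid Y)$. Let $\|G\|\le1$ and $|t|\le1$. Along the segment from $e^{tG}V$ to $e^{tG}(V+\psi(V))$, the velocity is an $O(\kappa)$-Lipschitz function of the position. So the entropies at the two ends differ by $O(\kappa)$. By (1), both have bounded second derivatives in $t$. Their first derivatives at $t=0$, which are the two values of $\operatorname{tr}(G\,\mathbb E\Sigma)$, thus differ by $O(\sqrt\kappa)$. ∎

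Write $\mathsf D_i$ for $\mathsf D_G$ when $G$ is the projection to the $i$th axis. Then $\mathsf D_if=\chi_i$, and for $i\ne j$,
$$\mathbb E[\beta\,\mathsf D_i\chi_j]=-\mathbb E[(2\beta-\beta')\Sigma_{ij}^2]+\mathbb E[(\beta'-\beta'')\Sigma_{ij}f_if_j].\tag{3.2}$$
The right side is symmetric in $i$ and $j$.

**Lemma 3.4.** *Given $\varepsilon>0$ and $C\geq 1$, there are $\theta,\kappa>0$ with the following property. Let $V'=e^GV+\psi(V)$, where $\psi$ is $\kappa$-Lipschitz and $G$ is strictly upper triangular, with $\|G\|\le C\theta$ and $|G_{i,i+1}|\ge\theta/C$ for all $i$. If $q(V),q(V')\le\kappa$, then $\iota(V)\le\varepsilon$.*

*Proof.* Take $\kappa=\theta^4$. Use Lemma 3.3 with $\beta=1$ to expand $\mathbb E\Sigma_{i,i+1}$ to first order along $e^{tG}V$. All terms containing an off-diagonal entry of $\Sigma$ are $O(\sqrt\kappa)$. The same is true of the value at $V'$ and of the effect of $\psi$. What remains is
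$$G_{i,i+1}\,\mathbb E[\bar\chi_i\chi_{i+1}]=O(\theta^2).$$
So $\mathbb E[f_{ii}\chi_{i+1}]=O(\theta)$. Integration by parts gives
$$\mathbb E[\chi_{i+1}f_i^2]=\mathbb E[\chi_{i+1}f_{ii}]+\mathbb E[f_i\,\partial_i\chi_{i+1}],$$
$$\mathbb E[\chi_{i+1}f_{ii}^2]=\mathbb E[\chi_{i+1}f_i(f_if_{ii}-f_{iii})]-\mathbb E[f_if_{ii}\,\partial_i\chi_{i+1}].$$
Since $\partial_i\chi_{i+1}=\partial_{i+1}\Sigma_{i,i+1}$, another integration by parts shows that the last term in each line is $O(\sqrt\kappa)$. The first line is therefore $O(\theta)$. By the Cauchy–Schwarz inequality, the second is $O(\sqrt\theta)$.

Hence $\chi_{i+1}\bar\chi_i^2\to0$ in probability as $\theta\to0$, uniformly in $V$. Outside an event of small probability, if $\chi_j$ is not small then $\chi_{j-1}$ is close to $1$, so $\chi_{j-2}$ is close to $1$, and so on. Thus $\bar\chi_i\chi_j\to0$ in probability for all $i<j$. The moment bounds give convergence in mean. ∎

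### 3.3. Proof of Theorem 3.2

Let $H=\mathcal H^s_\infty(E)>0$. Take a Frostman measure on $E$ and average it over translations of size at most $e^{-Kn}$. This gives a random point $\xi\in E'$ with density $\lesssim e^{dKn}$, which lies in any ball of radius $r$ with probability $\lesssim r^s/H$.

For a word $w$, put
$$h_m(y)=Dw_m(x_m)^{-1}(w_m(y)-w_m(x_m)),\qquad W_m=Q_mh_m(w^m\xi).$$
Then $W_l$ and $W_0$ are uniformly bi-Lipschitz images of $\xi$ and $w\xi$ respectively, and
$$W_{m-1}=\operatorname{diag}(\pm e^{-\lambda_{m,i}})W_m .$$
Let $\lambda_i(u)=\lambda_{m,i}$ for $l-m<u<l-m+1$. Let $\Theta=\operatorname{diag}(\theta^{-1},\dots,\theta^{-d})$, where $\theta$ will be chosen in Step 2. For $0\le u\le l$ and $\rho\in\mathbb R$ define
$$V_w(u,\rho)=\operatorname{diag}(e^{r_i})\,\Theta W_l,\qquad r_i=\rho-\int_0^u\lambda_i .$$
We apply §3.2 to this family. With $\mathsf D^{(j)}=\sum_i(\lambda_j-\lambda_i)\mathsf D_i$, we have
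$$(\partial_u+\lambda_j\partial_\rho)\,\mathbb E\Phi=\mathbb E[\mathsf D^{(j)}\Phi].\tag{3.3}$$

Let $i_0=\lceil s\rceil$ and $\omega_*=s-\lfloor s\rfloor$. Let $\omega=(1,\dots,1,\omega_*,0,\dots,0)$, with $\omega_*$ in position $i_0$. Put
$$v=f-\omega\cdot r-\log H+C_0,\qquad\text{so that}\qquad\mathsf D_iv=\chi_i-\omega_i .$$
If $C_0$ is large, the Frostman bound gives $v\ge1$ for $u=0$. Also $v\ge1$ for $\rho\le0$, because $f\ge0$. The density bound gives $f\ge d\rho-O(n)$, so $v\ge1$ for $\rho\ge K_1n$, where $K_1$ is independent of $\theta$. Double integrals below are over $[0,l]\times[0,K_1n]$.

**Step 1: the covariance is almost diagonal.** By (3.3) and (3.2) with $\beta=1$, for $1\le b<d$,
$$\sum_{j>b}(\partial_u+\lambda_j\partial_\rho)\mathbb E\chi_j=-2\sum_{i\le b<j}(\lambda_j-\lambda_i)\,\mathbb E\Sigma_{ij}^2 .$$
The terms with $i,j>b$ have cancelled by symmetry. Since $\mathbb E\chi_j$ is bounded, integration gives $\iint q(V_w)=O(n)$.

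The same bound holds for $\Lambda V_w$, for any fixed invertible diagonal matrix $\Lambda$. Let $q_w^*(u,\rho)$ be the supremum of $q(\Lambda V_w(u,\rho))$ over a large fixed compact set of such matrices. By Lemma 3.3, $q(\Lambda V_w)$ is uniformly Lipschitz in $\Lambda$. Approximating by a finite set of matrices, we get
$$\iint q_w^*=o(n^2),\qquad\text{uniformly in }w\text{ and }E.\tag{3.4}$$

**Step 2: the directions are filled in order.** Let $l-m<u<l-m+1$. Then $V_w(u,\rho)=e^\rho\Lambda\Theta W_m$, with $\Lambda$ diagonal and in a fixed compact set. Let $w'$ be as in (T3), with associated vector $W_m'$, and put $V'=e^\rho\Lambda\Theta W'_m$. Then $q(V')\le q^*_{w'}(u,\rho)$.

The point $w^m\xi$ is the same for both words, and its range has diameter $O(e^{-(l-m)})$. By (T1), on this range $h_m$ and $h'_m$ differ from $y\mapsto y-x_m$ by maps whose Lipschitz constants tend to $0$ as $u\to\infty$. Therefore
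$$V'=\Lambda\Theta\,Q_m(w')Q_m(w)^{-1}\,\Theta^{-1}\Lambda^{-1}V_w+\psi(V_w),$$
where $\operatorname{Lip}\psi\to0$ as $u\to\infty$ for fixed $\theta$.

Conjugation by $\Theta$ multiplies the $(i,j)$ entry by $\theta^{j-i}$. So the matrix above has the form required in Lemma 3.4, with $C$ independent of $\theta$. Given $\varepsilon_1>0$, choose $\theta$ and $\kappa$ by that lemma. Then $\iota(V_w)\le\varepsilon_1$, unless $u=O(1)$ or one of $q_w^*,q_{w'}^*$ exceeds $\kappa$.

For each $m$, the map $w\mapsto w'$ is a bijection. Since $\iota$ is bounded, (3.4) gives, for large $n$,
$$\frac1{\#\mathcal A^l}\sum_w\iint\Big(\iota(V_w)+\sqrt{q(V_w)}\Big)\le2K_1\varepsilon_1n^2 .\tag{3.5}$$

**Step 3: an almost monotone quantity.** Choose a smooth non-increasing function $\beta$ with bounded $\beta',\beta''$, such that $\beta(v)\ge-v$ and $\beta(v)=0$ for $v\ge1$. Define
$$\mathcal J_w(u)=\int_{\mathbb R}\mathbb E\Big[\beta(v)\Big(1+\frac1{\omega_*}\sum_{i<i_0}\bar\chi_i+\frac1{1-\omega_*}\sum_{j>i_0}\chi_j\Big)\Big]d\rho .$$
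The integrand vanishes outside $[0,K_1n]$, and $\mathcal J_w(0)=0$. Since $\mathbb E[\beta\bar\chi_i]=\mathbb E[(\beta-\beta')f_i^2]\ge0$, we have
$$\mathcal J_w(u)\ge\int\mathbb E\,\beta(v)\,d\rho\ge0 .\tag{3.6}$$

A derivative in $\rho$ integrates to zero. So by (3.3), we may differentiate the constant term in the bracket using $\mathsf D^{(i_0)}$, and the term with index $i$ using $\mathsf D^{(i)}$. Put
$$\alpha_-=\sum_{i<i_0}(\lambda_{i_0}-\lambda_i)\bar\chi_i,\qquad\alpha_+=\sum_{j>i_0}(\lambda_j-\lambda_{i_0})\chi_j .$$
From $\mathsf D_iv=\chi_i-\omega_i$ and the antisymmetry of $\lambda_j-\lambda_i$ we obtain
$$\begin{aligned}
\mathsf D^{(i_0)}v&=-\alpha_--\alpha_+,\\
\sum_{i<i_0}\bar\chi_i\,\mathsf D^{(i)}v&=\omega_*\alpha_--\sum_{i<i_0\le j}(\lambda_j-\lambda_i)\bar\chi_i\chi_j,\\
\sum_{j>i_0}\chi_j\,\mathsf D^{(j)}v&=(1-\omega_*)\alpha_+-\sum_{i\le i_0<j}(\lambda_j-\lambda_i)\bar\chi_i\chi_j .
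\end{aligned}$$
In the terms where the derivative falls on $\beta$, the quantities $\alpha_\pm$ cancel exactly. What is left is $O(\iota)$.

In the other terms, the symmetry of (3.2) cancels the pairs of indices on the same side of $i_0$. What is left is a combination of the quantities $\mathbb E[\beta\,\mathsf D_i\chi_j]$, $i<j$, with bounded nonnegative coefficients. Since $2\beta-\beta'\ge0$, each of them is at most $O(\sqrt q)$. Thus
$$\mathcal J_w(l)\lesssim\iint(\iota+\sqrt q),$$
with a constant independent of $\theta$. By (3.5), the average of $\mathcal J_w(l)$ over $w$ is $O(\varepsilon_1n^2)$.

**Step 4: conclusion.** Suppose that (3.1) fails for $w$. Then the range of $\Theta W_0$ is covered by balls of radii $\varrho_j$ with
$$S:=\sum\varrho_j^s\lesssim e^{-\varepsilon n}\varphi^s(Dw(0))H .$$
With probability at least $1/2$, the point $\Theta W_0$ lies in one of these balls whose probability is at least $\varrho_j^s/(2S)$. If in addition $|Z|\le1$ and $\rho\le-\log\varrho_j$, then at $u=l$ we have $f\le\log(S/\varrho_j^s)+O(1)$.

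By (T2), $\omega\cdot r=s\rho+\log\varphi^s(Dw(0))+O(1)$ at $u=l$. Hence
$$v\le s(-\log\varrho_j-\rho)-\varepsilon n+O(1).$$
So with probability bounded below, $v\le-\varepsilon n/3$ on an interval of $\rho$ of length $\varepsilon n/(2d)$. By (3.6), $\mathcal J_w(l)\ge c\,\varepsilon^2n^2$, with $c$ depending only on $d$. The proportion of such words is thus $O(\varepsilon_1/\varepsilon^2)$, which is less than $1/2$ for small $\varepsilon_1$. ∎

### 3.4. Large intersections

We use the following criterion from [F2], where $|Q|$ denotes side length. A $G_\delta$ set $F\subset\mathbb R^d$ belongs to $\mathcal G^s$ if, for every $s'<s$ and every dyadic cube $Q$, each cover of $F\cap Q$ by dyadic cubes $Q_i$ satisfies $\sum|Q_i|^{s'}\ge\frac12|Q|^{s'}$.

For $y$ at distance $t$ from $o$, let $\mathcal O(y,R)$ be the set of endpoints of rays from $o$ which are within $R$ of $y$ at time $t$.

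**Proposition 3.5.** *For $0<s<d$ there is $\varepsilon_0>0$ with the following property. Let $U\subset\partial X$ be open. If*
$$\mathcal H^s_y(U\cap\mathcal O(y,1))\ge e^{-\varepsilon_0\operatorname{dist}(o,y)}$$
*for all $y$ far enough from $o$, then $U\in\mathcal G^s$.*

*Proof.* We first show that there is $c_1>0$ with
$$\mathcal H^s_o(U\cap\Omega)\ge c_1\operatorname{vol}_o(\Omega)\qquad\text{for every open set }\Omega.\tag{3.7}$$
Fix a large $t_1$, and let $\mathcal N_j$ be a maximal $1$-separated subset of the sphere of radius $jt_1$ about $o$. Call $z\in\mathcal N_{j+1}$ a child of $y\in\mathcal N_j$ if $\mathcal O(z,1)$ meets $\mathcal O(y,1)$. The sets $\mathcal O(z,1)$ of the children cover $\mathcal O(y,1)$. Also $\mathcal O(z,2)\subset\mathcal O(y,2)$, and the sets $\mathcal O(z,3)$ have bounded overlap. For a compact set $\Omega'\subset\Omega$ put
$$F(y)=\mathcal H^s_y(U\cap\Omega\cap\mathcal O(y,2)),\qquad\mu(y)=\operatorname{vol}_y(\Omega'\cap\mathcal O(y,1))\le1 .$$

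A set whose $\angle_y$-diameter is small enough in terms of $t_1$ meets boundedly many of the sets $\mathcal O(z,2)$. Moreover $\varphi^s(J(y,z))\lesssim e^{-(d-s)t_1}\det J(y,z)$. Lemma 2.1 and (2.1) therefore give
$$F(y)\ge\min\Big\{c_1,\ c\,e^{(d-s)t_1}\sum_z\frac{F(z)}{\det J(y,z)}\Big\},\qquad\mu(y)\le C\sum_z\frac{\mu(z)}{\det J(y,z)} .$$
The sums are over the children of $y$, and only $c_1$ depends on $t_1$. Choose $t_1$ so that $ce^{(d-s)t_1}\ge2C$, and let $\varepsilon_0<(\log2)/t_1$.

For large $m$, each $y\in\mathcal N_m$ with $\mu(y)>0$ has $\mathcal O(y,2)\subset\Omega$. Descending induction gives
$$F(y)\ge\min\{c_1,\,2^{m-j}e^{-\varepsilon_0mt_1}\}\,\mu(y)\qquad(y\in\mathcal N_j).$$
Taking $j=0$, letting $m\to\infty$ and exhausting $\Omega$ proves (3.7).

The passage from (3.7) to the criterion is standard (compare [He]). Cover $U\cap Q$ by dyadic subcubes $Q_i$ of $Q$. If those of side at least $\delta$ fill half of $Q$, then $\sum|Q_i|^{s'}\ge\frac12|Q|^{s'}$. Otherwise the smaller cubes cover $U\cap\Omega$ for an open set $\Omega$ of volume at least $\frac12|Q|^d$. Then (3.7) gives $\sum|Q_i|^{s'}\ge c_Q\,\delta^{s'-s}$, which exceeds $|Q|^{s'}$ for small $\delta$. ∎

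## 4. The action on the boundary

Given $g_0\in\Gamma\setminus\{1\}$, identify $\partial X$ with $\mathbb R^d\cup\{\infty\}$ by an affine chart, so that $g_0$ has attracting point $0$ and repelling point $\infty$. Then $g_0$ acts as a linear map $A$. If $\ell$ is its translation length, the eigenvalues of $A$ have moduli in $[e^{-a\ell},e^{-\ell}]$.

Each $g\in\Gamma$ is now an affine chart with pole $g^{-1}\infty$. So $Dg(x)^{-1}Dg(y)$ is the restriction of a continuous function of $(g^{-1}\infty,x,y)$, defined when the pole differs from $x$ and $y$. This function equals $I$ when $x=y$ or when the pole is $\infty$.

### 4.1. Zariski density

We say that $M$ is *conformal* if $\|J(x,y)\|\,\|J(x,y)^{-1}\|$ is bounded. This always holds for $d=1$.

**Proposition 4.1.** *If $M$ is not conformal, then for every $g_0$ the matrices $Dg(0)$, with $g\in\Gamma$ and $g0\ne\infty$, are Zariski dense in $GL_d(\mathbb R)$.*

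Assume $d\ge2$. In a rational representation $\pi$ of $GL_d$, the space of *weight* $\mu$ is the sum of the generalized eigenspaces of $\pi(A)$ of modulus $e^{-\mu}$. Order the weights of $\mathbb R^d$ increasingly. A generic matrix then has a block decomposition $L\Delta U$, with $L$ lower unipotent, $\Delta$ block diagonal and $U$ upper unipotent. Here $\log L$ raises weights and $\log U$ lowers them, by at most $(a-1)\ell$. Since $a<2$, we can fix $\ell'$ with $(a-1)\ell<\ell'<\ell$.

**Lemma 4.2.** *Let $g0\ne\infty$ and $x\in\mathbb R^d$, and put $R_n=Dg(0)^{-1}Dg(A^nx)$. The component of $\pi(R_n)-I$ that shifts weights by $\mu$ is $O(e^{-(\ell'-\mu^-)n})$, where $\mu^-=\max(-\mu,0)$.*

*Proof.* Identify a horosphere $\mathcal S$ centred at $\infty$ with $\mathbb R^d$ through $\zeta_\infty$. Put $\eta_j=g_0^{-j}g^{-1}\infty$. Replacing $g$ by $gg_0^m$ only conjugates $R_n$ by $A^m$ and shifts $n$. So we may assume that all $\eta_j$, $j\ge0$, are close to $\infty$.

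Let $u_j$ be the inverse of $\zeta_{\eta_j}|_{\mathcal S}$ on a large fixed ball. Let $\psi_j$ be the map that follows the geodesics issuing from $\eta_j$ from $\mathcal S$ to $g_0\mathcal S$ and then applies $g_0^{-1}$. By Lemma 2.2,
$$\|u_j-\mathrm{id}\|_{C^1}\lesssim e^{-\ell j},\qquad\|\psi_j-A^{-1}\|_{C^2}\lesssim e^{-\ell j}.$$
By construction, $u_{j+1}(A^{-1}y)=\psi_j(u_j(y))$. Differentiate this at $y$ and at $0$. The matrices $S_j(y)=Du_j(0)^{-1}Du_j(y)$ then satisfy
$$S_j(y)=A\,S_{j+1}(A^{-1}y)\,A^{-1}+O(e^{-\ell j}|y|).$$

Use this with $y=A^{n-j}x$, for which the error is $O(e^{-\ell n})$. At one end we have $S_n(x)=I+O(e^{-\ell n})$. At the other end, $g$ is $u_0$ followed by the smooth map $g\circ\zeta_{\eta_0}$, so $R_n=S_0(A^nx)+O(e^{-\ell n})$. Hence
$$R_n-I=\sum_{j=0}^nA^j\,O(e^{-\ell n})\,A^{-j}.$$
This proves the lemma for the standard representation, with the gap $\ell-\ell'$ absorbing polynomial factors.

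For general $\pi$, use a Taylor expansion at $I$ of high order. A product of components of weights $\mu_i$ obeys the required bound because $\sum(\ell'-\mu_i^-)\ge\ell'-(\sum\mu_i)^-$. Indeed, each summand is positive. If some $\mu_i\ge0$, one summand equals $\ell'$. Otherwise $\sum\mu_i^-=(\sum\mu_i)^-$. ∎

**Lemma 4.3.** *After replacing $\Gamma$ by a subgroup of finite index, the Zariski closure of $\{Dg(0)\}$ is a group $H$ which contains $Dg(x)$ whenever $x,gx\in\mathbb R^d$.*

*Proof.* For $\xi\in\partial X$, let $\mathcal Z(\xi)$ be the Zariski closure of $\{Dg(\xi):g\xi\ne\infty\}$ among the isomorphisms $T_\xi\partial X\to\mathbb R^d$. Then
$$\mathcal Z(g\xi)=\mathcal Z(\xi)Dg(\xi)^{-1},\qquad A\mathcal Z(\xi)=\mathcal Z(\xi).\tag{4.1}$$
By the descending chain condition, we may pass to a subgroup of finite index, and to a power of $g_0$, so that no further subgroup of finite index makes $\mathcal Z(0)$ smaller.

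It suffices to show that $\mathcal Z(x)$ is independent of $x\in\mathbb R^d$. Its stabilizer $H$ under right multiplication then contains every $Dg(x)$ by (4.1). Also $H\subset\mathcal Z(0)$, because $I\in\mathcal Z(0)$.

**Step 1: continuity.** Fix a degree. Let $\mathcal V(\xi)$ be the span of the evaluations at points of $\mathcal Z(\xi)$, viewed as functionals on polynomials of at most that degree. Its dimension is $\Gamma$-invariant and lower semicontinuous, hence constant by minimality. So $\mathcal V$ is Hölder continuous.

By minimality again, each $\mathcal V(\xi)$ lies in the closure of the $GL_d$-orbit of every other. Orbits of algebraic actions are locally closed submanifolds, so all the $\mathcal V(\xi)$ lie in one orbit. Apply this in a degree that generates the ideal of $\mathcal Z(0)$, and compare dimensions in the other degrees. We find that $\mathcal Z(\xi)=\mathcal Z(0)\phi(\xi)$, where $\phi$ can locally be chosen continuous.

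**Step 2: components.** By Step 1, the irreducible components of the sets $\mathcal Z(\xi)$ form a finite covering of the simply connected space $\partial X$. So they can be labelled continuously as $\mathcal Z_j(\xi)$. A subgroup $\Gamma'$ of finite index preserves the labels, and so does left multiplication by a power of $A$.

By our choice of $\Gamma$, each $\mathcal Z_j(0)$ contains some $Dg(0)$ with $g\in\Gamma'$. By (4.1), $I\in\mathcal Z_j(g0)$, and then $I\in\mathcal Z_j(A^ng0)$ for infinitely many $n$. In the limit, $I\in\mathcal Z_j(0)$. Since every component contains $I$, the matrices $Dg(0)$ of the form $L\Delta U$ are Zariski dense in $\mathcal Z(0)$.

**Step 3: constancy.** Suppose that $\mathcal V(x)$ is not constant, for some degree. Represent it by its Plücker line in a representation $(\pi,W)$, and let $v_0$ span the line at $0$. Shift the weights so that $v_0$ has weight $0$.

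The line at $A^nx$ is the image under $\pi(A)^n$ of the line at $x$, and it tends exponentially fast to $\mathbb Rv_0$. So the line at $x$ is spanned by a vector $v(x)\in v_0+W_{>0}$. Let $\nu>0$ be the least weight occurring in any $v(x)-v_0$, and fix $x$ where it occurs. Put
$$t_n=|v(A^nx)-v_0|\gtrsim e^{-\nu n}.$$
Along a subsequence, $(v(A^nx)-v_0)/t_n$ tends to a unit vector $u$ of weight $\nu$. This vector is tangent to the orbit of $\mathbb Rv_0$, so $\nu\le(a-1)\ell<\ell'$.

Let $Dg(0)=L\Delta U$. The vector $\pi(Dg(0))v_0$ is a multiple of $v(g0)$. Hence $\pi(U)v_0\in W_{\ge0}$, which forces $\pi(U)v_0=v_0$. The line at any point of $\mathbb R^d$ lies in $\mathbb Rv(g0)+W_{\ge\nu}$. Applying $\pi(Dg(0))^{-1}$ to the line at $gA^nx$, we get
$$z_n:=\frac{\pi(R_n)v(A^nx)-v_0}{t_n}\in\mathbb Rv_0+\pi(U)^{-1}W_{\ge\nu}.$$
By Lemma 4.2, the components of $z_n$ of weight greater than $\nu-\ell'$ tend to those of $u$. These include all components of nonnegative weight, which determine an element of the displayed subspace. So $z_n\to z$, where
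$$z\equiv\pi(U)^{-1}u\pmod{v_0},\qquad z-u\in W_{\le\nu-\ell'}.$$

Work modulo $v_0$, and put $\mathsf n=\log\pi(U)^{-1}$. Suppose that $\mathsf nu\ne0$. Its component of highest weight is then also a component of $e^{\mathsf n}u-u$. That weight is at least $\nu-(a-1)\ell>\nu-\ell'$, which is impossible. So $\mathsf nu=0$ modulo $v_0$, and therefore $z=u$.

This means that $\pi(R_n)\mathcal V(A^nx)$ is within $o(t_n)$ of $\mathcal V(A^nx)$. But
$$\pi(R_n)\mathcal V(A^nx)=\pi(Dg(0))^{-1}\mathcal V(gA^nx)$$
contains the evaluation at $Dg(0)$, because $I\in\mathcal Z(gA^nx)$. By Step 2, finitely many such evaluations span $\mathcal V(0)$. So $\mathcal V(0)$ is within $o(t_n)$ of $\mathcal V(A^nx)$, contrary to the definition of $t_n$. ∎

We need the classification of irreducible linear Lie algebras with nonzero prolongation, due to Cartan, Matsushima [Mat] and Kobayashi and Nagano [KN]. For $\mathfrak h\subset\mathfrak{gl}_d(\mathbb R)$, let $\mathfrak h^{(j)}$ be the space of homogeneous polynomial vector fields of degree $j+1$ whose differentials lie in $\mathfrak h$. Suppose that $\mathfrak h$ is irreducible.

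- If all $\mathfrak h^{(j)}$ are nonzero, then $\mathfrak h$ contains $\mathfrak{sl}_d(\mathbb R)$, or preserves a complex structure, or preserves a symplectic form up to scale.
- If some $\mathfrak h^{(j)}$ vanishes but $\mathfrak h^{(1)}\ne0$, then $\mathfrak h^{(2)}=0$ and $\mathfrak g=\mathbb R^d\oplus\mathfrak h\oplus\mathfrak h^{(1)}$ is a simple graded Lie algebra.

*Proof of Proposition 4.1.* Let $\mathfrak h$ be the Lie algebra of $H$. Choose $g$ with $\eta=g^{-1}\infty\ne\infty$, and compose it with the inverse of its derivative at one point. This gives a $C^{1+\alpha}$ diffeomorphism $h:\mathbb R^d\setminus\{\eta\}\to\mathbb R^d\setminus\{y_0\}$ with $Dh\in H^0$. It tends to $\infty$ at $\eta$ and to $y_0$ at $\infty$.

The algebra $\mathfrak h$ is irreducible. Indeed, suppose it preserves a proper subspace $V\ne0$. Then $h$ maps each plane $x+V$ that misses $\eta$ into a parallel plane. That plane contains $y_0$, which contradicts the openness of $h$.

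Suppose that all $\mathfrak h^{(j)}$ are nonzero. If $d\ge4$ and $\mathfrak h$ preserves a complex structure, then $h$ is holomorphic and extends across $\eta$ by Hartogs' theorem. This is impossible. If $d\ge4$ and $h^*\omega=\phi\,\omega$ for a symplectic form $\omega$, then $d\phi\wedge\omega=0$ in the sense of distributions. So $\phi$, and hence the Jacobian of $h$, is constant. This is also impossible, since a bounded punctured neighbourhood of $\eta$ has an image of infinite volume. Thus either $\mathfrak h\supset\mathfrak{sl}_d$, or $d=2$ and $\mathfrak h$ is conformal.

Suppose instead that some $\mathfrak h^{(j)}$ vanishes. Then $\mathfrak h$ contains no matrix of rank one. Let $\Psi$ be a submersion whose zero set is locally $H$. The map $h$ solves the Euler–Lagrange system of $|\Psi(Dh)|^2$, which satisfies the strict Legendre–Hadamard condition along $H$. So $h$ is smooth by elliptic regularity [Gi]. It is not affine, so $\mathfrak h^{(1)}\ne0$.

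Now $\mathfrak g$ consists of all local vector fields with differential in $\mathfrak h$, so $h$ induces an automorphism of $\mathfrak g$. Hence $h$ extends to a homeomorphism of the flag manifold of the parabolic subalgebra $\mathfrak h\oplus\mathfrak h^{(1)}$, in which $\mathbb R^d$ is the open dense Bruhat cell. Since $h\to y_0$ at infinity, the complement of this cell is one point. So $\mathfrak g$ has real rank one, and $\mathfrak h$ consists of the scalars and a compact algebra. Again $\mathfrak h$ is conformal.

If $\mathfrak h$ is conformal, its invariant conformal structure is unique by irreducibility, so $H$ preserves it. The sets $\mathcal Z(\xi)$ then define a continuous invariant conformal structure on $\partial X$. By cocompactness, all the metrics $\angle_x$ are uniformly quasiconformal to it, and Lemma 2.1 shows that $M$ is conformal. Otherwise $H$ contains $SL_d$ and $A$, and is therefore Zariski dense. ∎

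### 4.2. Construction of twisted systems

The next two arguments adapt those of Goldsheid and Margulis [GM] and of Abels, Margulis and Soifer [AMS].

**Lemma 4.4.** *If $M$ is not conformal, then $g_0$ can be chosen so that the eigenvalues of $A$ have distinct moduli.*

*Proof.* Choose $g_0$ with as many distinct moduli as possible, and suppose that a weight space $V$ has dimension at least $2$. When $Dg(0)=L\Delta U$, let $\Delta_V(g)$ be the block of $\Delta$ on $V$, scaled to have determinant $\pm1$. Define $A_V$ in the same way. By Proposition 4.1, the matrices $\Delta_V(g)$ span $\operatorname{End}V$ and preserve no common inner product.

At its attracting point, $gg_0^n$ has derivative $Dg(0)(I+\varepsilon_n)A^n$, with $\varepsilon_n$ exponentially small. For large $n$ its eigenvalues form separate clusters, one for each weight. After scaling, the cluster belonging to $V$ is the spectrum of an exponentially small perturbation of $\Delta_V(g)A_V^n$. By maximality these eigenvalues have equal moduli, so
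$$|\operatorname{tr}\Delta_V(g)A_V^n|\le\dim V+o(1).$$
Thus $A_V^n$ is bounded, and it tends to $I$ along a subsequence. Along this subsequence, $\Delta_V(gg_0^ng')\to\Delta_V(g)\Delta_V(g')$.

So the closure of $\{\Delta_V(g)\}$ is a semigroup with bounded traces which spans $\operatorname{End}V$. Since the trace form is nondegenerate, this semigroup is bounded. It is therefore a compact group and preserves an inner product, a contradiction. ∎

**Proposition 4.5.** *Let $s\in(0,d)\setminus\mathbb Z$ and $\varepsilon>0$. In a suitable affine chart there are a ball $\mathbb B$, an open set $\widehat{\mathbb B}\subset\overline X$ containing $2\mathbb B$, a finite set $\mathcal A\subset\Gamma$ and a number $T$ with the following properties.*

1. *The closure of $\widehat{\mathbb B}$ contains neither $o$ nor $\infty$. Each $g\in\mathcal A$ satisfies $g\widehat{\mathbb B}\subset\widehat{\mathbb B}$, $|g|\le T$, and $\|Dg\|\le\frac12$ on $2\mathbb B$. The sets $g(2\mathbb B)$ are disjoint subsets of $\mathbb B$.*
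2. *For all $w\in\mathcal A^l$, we have $\#\mathcal A^l\cdot\varphi^s(Dw(0))\gtrsim e^{(P(s)-\varepsilon)Tl}$.*
3. *Condition (T1) and the conclusion of Theorem 3.2 hold.*

*Proof.* Suppose first that $M$ is not conformal, and take $A$ diagonal with strictly decreasing moduli. Choose a large $t$ for which the sum in (2.2) is at least $e^{(P(s)-\varepsilon/2)t}$. We multiply the elements in this sum, on both sides, by elements of finite sets that do not depend on $t$. This changes each $|g|$ by $O(1)$ and the sum by a bounded factor.

**Step 1: general position.** First arrange that $go$ avoids a fixed neighbourhood of $\infty$ and that $g^{-1}o$ avoids a fixed neighbourhood of $0$.

Given nonzero endomorphisms $L_j$ of $\wedge^j\mathbb R^d$ for $1\le j\le d$, Proposition 4.1 provides $b,b'\in\Gamma$ such that the top left entry of each $\wedge^jDb(0)\,L_j\wedge^jDb'(0)$ is nonzero. By compactness, finitely many pairs $b,b'$ give a uniform lower bound for all $L_j$ of norm one.

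For a large fixed $m$, the element $\tilde g=g_0^mgg_0^m$ has its pole near $\infty$ and maps each $b'0$ close to $0$. Hence
$$D(b\tilde gb')(0)=Db(0)(I+\varepsilon_1)\,D\tilde g(0)\,(I+\varepsilon_2)Db'(0),$$
with $\varepsilon_1,\varepsilon_2$ as small as we wish. Replace $g$ by a suitable $b\tilde gb'$. For each $j$, the leading principal $j\times j$ minor of $Dg(x)$ is then comparable to $\|\wedge^jDg(x)\|$, for $x$ in a fixed neighbourhood of $0$. So $Dg(x)=L\Delta U$, where $L,U$ are bounded and the entries of $\Delta$ are comparable to the singular values, in order. The points $go$ and $g^{-1}o$ still avoid fixed neighbourhoods of $\infty$ and $0$.

**Step 2: the alphabet.** By Proposition 4.1, there is $b_*\in\Gamma$ with $Db_*(0)=L_*\Delta_*U_*$ and all $(U_*)_{i,i+1}\ne0$. Then $b_*0\ne0$, since the stabilizer of $0$ commutes with $g_0$.

Fix $\delta>0$, small in terms of $b_*$. Take $\mathbb B$ so small that $b_*(2\mathbb B)$ misses $2\mathbb B$ and $Db_*$ varies by less than $\delta$ on $2\mathbb B$. Take $\widehat{\mathbb B}$ to be a small neighbourhood of $2\mathbb B$.

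Replace each $g$ by $g_0^{m'}gg_0^{m'}$, with $m'$ large and fixed. Then $g$ maps $\widehat{\mathbb B}\cup b_*\widehat{\mathbb B}$ into a much smaller neighbourhood of $0$. On $2\mathbb B\cup b_*(2\mathbb B)$ we have
$$Dg=L\Delta U,\qquad\|L-I\|,\|U-I\|\le\delta,\qquad|\Delta_{i+1}|\le\delta|\Delta_i| .\tag{4.2}$$
By Lemma 2.1, $\varphi^s(\Delta)\approx\varphi^s(g)$.

The set $g(2\mathbb B\cup b_*(2\mathbb B))$ lies in $\mathcal O(go,O(1))$, so it meets boundedly many others. Keep a subfamily $\mathcal F$ for which these sets are disjoint and the numbers $\varphi^s(g)$ agree within a factor $2$. This costs a factor $O(t)$ in the sum. Let $\mathcal A=\mathcal F\cup\mathcal Fb_*$, with the involution $g\leftrightarrow gb_*$. Then (1) holds with $T=t+O(1)$. Condition (T1) holds because $w^{-1}\infty\notin\widehat{\mathbb B}$ for every word $w$.

**Step 3: the frames.** Let $\mathsf F^+$ and $\mathsf F^-$ be the flags fixed by upper and lower triangular matrices respectively. A matrix as in (4.2) takes any fixed compact set of flags transverse to $\mathsf F^-$ to within $O(\delta)$ of $\mathsf F^+$. Its inverse has the symmetric property.

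By induction, the flag $\mathsf F_m^+=Dw^m(0)\mathsf F^+$ is within $O(\delta)$ of $\mathsf F^+$. Likewise $\mathsf F_m^-=Dw_m(x_m)^{-1}\mathsf F^-$ is within $O(\delta)$ of $\mathsf F^-$ if $g_m\in\mathcal F$, and of $U_*^{-1}\mathsf F^-$ if $g_m\in\mathcal Fb_*$.

Write $\mathsf F_m^+=L_m\mathsf F^+$ with $L_m$ lower unipotent. Let $U_m$ be the upper unipotent matrix for which $Q_m=U_mL_m^{-1}$ takes $\mathsf F_m^-$ to $\mathsf F^-$. Then $U_m=I+O(\delta)$ or $U_m=U_*+O(\delta)$, according to the two cases. Since $L_m$ depends only on $w^m$, condition (T3) follows.

The matrix $Q_{m-1}Dg_m(x_m)Q_m^{-1}$ fixes both flags, so it is diagonal. The product of its first $j$ entries is comparable to the expansion of volume on the $j$-plane of $\mathsf F_m^+$, and hence to $|\Delta_1\cdots\Delta_j|$. The constants here depend only on $b_*$. This gives (T2). It also gives
$$\varphi^s(Dw(0))\gtrsim\prod_m\big(c\,\varphi^s(g_m)\big),$$
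with $c>0$ independent of $t$. Assertion (2) follows for large $t$.

If $M$ is conformal, take any $g_0$, omit $b,b',b_*$ and (4.2), and let $\mathcal A=\mathcal F$. By Lemma 2.1, each word is a similarity up to uniformly bi-Lipschitz maps. So (3.1) holds for all words. Assertion (2) follows from $\varphi^s(Dw)\approx|\det Dw|^{s/d}$. ∎

## 5. Shrinking targets and spiral traps

### 5.1. Upper bounds

Let $t$ be a large integer, and cover $N$ by $O(e^{k\tau t})$ balls of radius $e^{-\tau t}$. A ray that hits the target during $[t,t+1]$ passes through a lift of one of the doubled balls. This lift is at bounded distance from some $go$ with $|g|=t+O(1)$. By Lemma 2.1 and (2.1), the directions meeting it have $\mathcal H^s_o$-content $\lesssim\varphi^s(g)e^{-s\tau t}$.

By (2.2), the total content is at most $e^{(P(s)-(s-k)\tau+o(1))t}$. This is summable in $t$ if $P(s)<(s-k)\tau$, and then $\dim_{\mathcal H}E_N^\tau\le s$.

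For the spiral trap, the tube is thin enough that its lifts are disjoint. A ray trapped from a time in $[t,t+1]$ passes near some $go$ with $|g|=t+O(1)$, and then near $gy$. Here $y$ is one of the two points at distance $\tau t$ from a base point on a fixed lift of $c$. Both orientations of $c$ have the same exponents. Two applications of Lemma 2.1 bound the content of these directions by $\varphi^s(g)e^{-\tau t\Lambda_c(s)+o(t)}$. So $\dim_{\mathcal H}F_c^\tau\le s$ whenever $P(s)<\tau\Lambda_c(s)$.

### 5.2. Lower bounds

**Proposition 5.1.** *Let $s\in(0,d)\setminus\mathbb Z$ and $\tau',\varepsilon>0$. The following statements hold for all large $t$ and all $y$ with $t_0=\operatorname{dist}(o,y)$ large.*

1. *Suppose that $s>k$ and $P(s)>(s-k)\tau'$. Then the points of $\mathcal O(y,1)$ whose ray comes within $e^{-\tau't}$ of $N$ at a time in $[t_0,t_0+t]$ form a set of $\mathcal H^s_y$-content at least $e^{-\varepsilon t}$.*
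2. *Suppose that $P(s)>\tau'\Lambda_c(s)$. Then the same bound holds for the points of $\mathcal O(y,1)$ whose ray stays in the tube around $c$ for a time $\tau't$, starting at a time in $[t_0,t_0+t]$.*

*Proof.* We begin with (1). By Proposition 4.5, choose a system with
$$\#\mathcal A^l\cdot\varphi^s(Dw(0))\gtrsim e^{(s-k)\tau'Tl}.\tag{5.1}$$
The set $\mathcal P=\overline X\setminus\widehat{\mathbb B}$ contains $o$ and $\infty$, and $w^{-1}\mathcal P\subset\mathcal P$ for every word $w$.

**Step 1: placing the target.** Take a small $C^1$ disc $\mathcal S\subset X$ of dimension $d$ whose interior contains a compact $k$-disc $N_0$ in a lift of $N$. Take $\eta_0\in\partial X$ from which geodesics cross $\mathcal S$ transversally. Translate $\mathcal S$ by a high power of an element with repelling point near $\eta_0$ and attracting point inside $\mathbb B$. After this, the maps $\zeta_x$, for $x\in\mathcal P$, are uniformly bi-Lipschitz embeddings of $\mathcal S$ into $\mathbb B$.

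Let $\mathcal S_r$ be the closed $r$-neighbourhood of $N_0$ in $\mathcal S$. Its normalized volume gives mass $\lesssim\varrho^sr^{k-s}$ to each ball of radius $\varrho$, so its content is $\gtrsim r^{s-k}$. For $x\in\mathcal P$ define
$$E_j(x,r)=\bigcup_{u\in\mathcal A^j}\zeta_x(u\mathcal S_r).$$
The piece indexed by $u$ lies in $u\mathbb B$, and
$$E_{j+l}(x,r)=\bigcup_{w\in\mathcal A^l}wE_j(w^{-1}x,r).\tag{5.2}$$

**Step 2: changing the base point.** In (5.2), the set to which $w$ is applied depends on $w$. We claim that there is $\kappa\in(0,1)$ with the following property. For large $j$, for $w\in\mathcal A^l$ with $l\le\kappa j$, and for $x,x'\in\mathcal P$, the map
$$wE_j(x,r)\to wE_j(x',r),\qquad w\zeta_x(uq)\mapsto w\zeta_{x'}(uq),$$
is uniformly bi-Lipschitz.

Fix $u$, and put $L=D(wu)(0)$ and $\eta=u^{-1}w^{-1}\infty$. Then $wu=(wu)(0)+Lh_\eta$, with $h_\eta$ in a compact family. So
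$$w\zeta_x(uq)=(wu)(0)+L\,h_\eta\zeta_{u^{-1}x}(q).$$
The point $uo$ is close to $\mathbb B$, so the geodesics from $uo$ to $x$, $x'$ and $w^{-1}\infty$ all pass within a bounded distance of $o$. By Lemma 2.2, the uniformly bi-Lipschitz maps $h_\eta\zeta_{u^{-1}x}$ and $h_\eta\zeta_{u^{-1}x'}$ differ by $O(e^{-|u|})$ in $C^1(\mathcal S)$. By Lemma 2.1,
$$\|L\|\,\|L^{-1}\|\,e^{-|u|}\lesssim e^{-(2-a)|u|+(a-1)Tl}.$$
Since $\|Du\|\le2^{-j}$, we have $|u|\ge(j\log2)/a-O(1)$. As $a<2$, the right side is $o(1)$ when $\kappa$ is small.

It follows that our map changes distances within the piece indexed by $u$ by a factor $1+o(1)$. It also moves the points of this piece by $o(\|L^{-1}\|^{-1})$. On the other hand, the distance from $wu\mathbb B$ to the other pieces is $\gtrsim\|L^{-1}\|^{-1}$, because they lie outside $wu(2\mathbb B)$. This proves the claim.

**Step 3: iteration.** Let $r=e^{-\tau't}$ and $n=\lfloor t/T\rfloor-n_0$, where $n_0$ is a large constant. For a small $\varepsilon_1>0$, put
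$$j_0=\lfloor\varepsilon_1n\rfloor,\qquad l=\lfloor\kappa j_0\rfloor,\qquad m=\lfloor(n-j_0)/l\rfloor .$$
Note that $m$ stays bounded as $t\to\infty$. For $0\le i\le m$ let
$$H_i=\inf_{x\in\mathcal P}\mathcal H^s_\infty\big(E_{j_0+il}(x,2^{i-m-1}r)\big).$$
Below, $C$ denotes constants independent of $\varepsilon_1$. A single piece gives $H_0\ge e^{-Cj_0}r^{s-k}$.

The sets $w\mathbb B$, for $w\in\mathcal A^l$, are $e^{-Cl}$-separated. So the content of the union (5.2) is at least the minimum of $e^{-Cl}$ and the sum of the contents of its terms. By Step 2, we may replace $w^{-1}x$ by $x$ in every term, at the cost of a constant factor.

For a suitable $K$, the set $E_{j_0+il}(x,2^{i-m}r)$ contains the $e^{-Kn}$-neighbourhood of $E_{j_0+il}(x,2^{i-m-1}r)$. Theorem 3.2 and (5.1) now give
$$H_{i+1}\ge\min\big\{e^{-Cl},\ e^{-o(n)}e^{(s-k)\tau'Tl}H_i\big\}.$$
We iterate this $m$ times. Since $Tml\ge t-2T\varepsilon_1n-O(1)$, the gain cancels the factor $r^{s-k}$, and
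$$H_m\ge e^{-C\varepsilon_1t}.$$

**Step 4: moving to $y$.** There is $g\in\Gamma$ with
$$\operatorname{dist}(go,y)=O(1),\qquad g\mathbb B\subset\mathcal O(y,1),\qquad g^{-1}o\in\mathcal P .$$
To see this, translate $y$ into a fixed compact set. The translate of $\zeta_o(y)$ then has a neighbourhood in $\overline X$ of definite size which misses the translate of $o$ and meets $\partial X$ inside the translated shadow. Finitely many elements of $\Gamma$ suffice to map $\widehat{\mathbb B}$ into any such neighbourhood.

The set $gE_{j_0+ml}(g^{-1}o,r/2)$ lies in $\mathcal O(y,1)$ and has $\mathcal H^s_y$-content $\gtrsim H_m$. Each of its rays passes through a set $gu\mathcal S_{r/2}$ at time $t_0+|u|+O(1)$. This time lies in $[t_0,t_0+t]$, by the choice of $n_0$. Taking $\varepsilon_1$ small proves (1).

For (2), replace $(s-k)\tau'$ by $\tau'\Lambda_c(s)$ in (5.1). Choose a lift of $c$ with both endpoints inside $\mathbb B$, and let $g_c\in\Gamma$ translate along it. Take small balls $B_0\subset\dots\subset B_m$ about its attracting point, with fixed distinct radii. Choose $p$ so that $|g_c^p|$ exceeds $\tau't$ by a large bounded amount.

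In Step 3, use the sets $\bigcup_{u\in\mathcal A^{j_0+il}}ug_c^pB_i$. They do not depend on $x$, so Step 2 is not needed. By Lemma 2.1,
$$\mathcal H^s_\infty(g_c^pB_0)=e^{-\tau't\Lambda_c(s)+o(t)},$$
and the same iteration gives $H_m\ge e^{-C\varepsilon_1t}$.

A geodesic from $\mathcal P$ to $g_c^pB_m$ passes within a bounded distance of both $o$ and $g_c^po$. Between these two passages it lies in the tube, apart from a bounded time at each end. Step 4 now applies unchanged. ∎

*Proof of Theorems 1.1, 1.2 and 1.3.* The upper bounds were proved in §5.1. Write $E_N^\tau=\bigcap_jU_j$, where $U_j$ is the open set of directions that hit the target at some time greater than $j$.

Let $s\in(k,d)\setminus\mathbb Z$ satisfy $P(s)>(s-k)\tau$. Choose $\tau'>\tau$ with $P(s)>(s-k)\tau'$, and then $R$ with $\tau'R>\tau(R+1)$. Let $\varepsilon_0$ be as in Proposition 3.5. Apply Proposition 5.1(1) with $t=Rt_0$ and $\varepsilon=\varepsilon_0/R$. Since $e^{-\tau't}<e^{-\tau(t_0+t)}$, we obtain
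$$\mathcal H^s_y(U_j\cap\mathcal O(y,1))\ge e^{-\varepsilon_0t_0}$$
for all $y$ far enough from $o$.

By Proposition 3.5, each $U_j$ belongs to $\mathcal G^s$, and hence so does $E_N^\tau$. Now let $s$ increase to the solution of $P(s)=(s-k)\tau$, and use $\mathcal G^{s_0}=\bigcap_{s<s_0}\mathcal G^s$. This proves Theorem 1.1 and the corresponding part of Theorem 1.3. The same argument with Proposition 5.1(2) applies to $F_c^\tau$. The statement about intersections follows because the classes $\mathcal G^s$ decrease in $s$ and are closed under countable intersections. ∎

**Remark 5.2.** The hypothesis $a<2$ is used for the smooth and affine structures of §2.2, in Lemmas 4.2 and 4.3, and in Step 2 of Proposition 5.1. We do not know whether the formulas hold for all negatively curved metrics.

## References

[AMS] H. Abels, G. Margulis, G. Soifer, *Semigroups containing proximal linear maps*, Israel J. Math. 91 (1995).

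[BG] J. Bochi, E. Garibaldi, *Extremal norms for fiber bunched cocycles*, arXiv:1808.02804.

[BHR] B. Bárány, M. Hochman, A. Rapaport, *Hausdorff dimension of planar self-affine sets and measures*, Invent. Math. 216 (2019).

[BT] B. Bárány, S. Troscheit, *Dynamically defined subsets of generic self-affine sets*, arXiv:2109.06727.

[Bu] C. Butler, *Rigidity of equality of Lyapunov exponents for geodesic flows*, arXiv:1501.05997.

[CSWZ] A. Cohen, P. Shmerkin, H. Wang, D. Zakharov, *Spread-out Furstenberg sets II: general configurations and fractal restricted projections*, arXiv:2610.13682.

[DMPV] M. Dodson, M. Melián, D. Pestana, S. Velani, *Patterson measure and ubiquity*, Ann. Acad. Sci. Fenn. 20 (1995).

[F1] K. Falconer, *The Hausdorff dimension of self-affine fractals*, Math. Proc. Cambridge Philos. Soc. 103 (1988).

[F2] K. Falconer, *Sets with large intersection properties*, J. London Math. Soc. 49 (1994).

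[Gi] M. Giaquinta, *Multiple integrals in the calculus of variations and nonlinear elliptic systems*, Princeton, 1983.

[GM] I. Goldsheid, G. Margulis, *Lyapunov indices of a product of random matrices*, Russian Math. Surveys 44 (1989).

[GN] A. Ghosh, D. Nandi, *Diophantine approximation, large intersections and geodesics in negative curvature*, arXiv:1911.01406.

[Ha] B. Hasselblatt, *Regularity of the Anosov splitting and of horospheric foliations*, Ergodic Theory Dynam. Systems 14 (1994).

[He] Y. He, *A unified approach to mass transference principle and large intersection property*, Adv. Math. (2025).

[HiP] M. Hirsch, C. Pugh, *Smoothness of horocycle foliations*, J. Differential Geom. 10 (1975).

[HP1] S. Hersonsky, F. Paulin, *Hausdorff dimension of Diophantine geodesics in negatively curved manifolds*, J. Reine Angew. Math. 539 (2001).

[HP2] S. Hersonsky, F. Paulin, *On the almost sure spiraling of geodesics in negatively curved manifolds*, J. Differential Geom. 85 (2010).

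[Ka] B. Kalinin, *Non-stationary normal forms for contracting extensions*, arXiv:2006.12662.

[KK] S. Kittle, C. Kogler, *On absolute continuity of inhomogeneous and contracting on average self-similar measures*, preprint, 2024.

[KN] S. Kobayashi, T. Nagano, *On filtered Lie algebras and geometric structures I, III*, J. Math. Mech. 13 (1964) and 14 (1965).

[KR] H. Koivusalo, F. Ramírez, *Recurrence to shrinking targets on typical self-affine fractals*, arXiv:1409.7593.

[LPT] P.-L. Lions, B. Perthame, E. Tadmor, *A kinetic formulation of multidimensional scalar conservation laws and related equations*, J. Amer. Math. Soc. 7 (1994).

[LPTX] J. Li, W. Pan, Y. Tong, D. Xu, *Dimensions of surface repellers and attractors of non-linear planar IFSs*, arXiv:2608.30744.

[LPZ] J. Li, W. Pan, Z. Zhang, *Dimension of affine iterated function systems on $\mathbb R^d$*, arXiv:2610.15485.

[Mat] Y. Matsushima, *Sur les algèbres de Lie linéaires semi-involutives*, Colloque de topologie de Strasbourg, 1954.

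[Mau] F. Maucourant, *Dynamical Borel–Cantelli lemma for hyperbolic spaces*, Israel J. Math. 152 (2006).

[MP] M. Melián, D. Pestana, *Geodesic excursions into cusps in finite-volume hyperbolic manifolds*, Michigan Math. J. 40 (1993).

[Pa] S. Patterson, *Diophantine approximation in Fuchsian groups*, Philos. Trans. Roy. Soc. London A 282 (1976).

[PP] M. Payaró, D. Palomar, *Hessian and concavity of mutual information, differential entropy, and entropy power in linear vector Gaussian channels*, IEEE Trans. Inform. Theory 55 (2009).

[Su] D. Sullivan, *Disjoint spheres, approximation by imaginary quadratic numbers, and the logarithm law for geodesics*, Acta Math. 149 (1982).

[Wu] M. Wu, *Projection theorems with countably many exceptions and applications to the exact overlaps conjecture*, preprint, 2025.
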